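# Commutative rings of bounded module type, and a dichotomy for arithmetical rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couchot proved that a commutative local ring of bounded module type is an almost maximal valuation ring. We strengthen this in two directions. First, we classify all commutative rings of bounded module type and show that the bound can always be taken to be 2. Second, we show that every arithmetical ring either has bounded module type or is wild. In particular, over a valuation ring that is not almost maximal, every finite-dimensional algebra over the residue field is the endomorphism ring of a finitely generated module, modulo an ideal inside the Jacobson radical.

## 1. Introduction

Base rings are commutative with 1. A *valuation ring* is a ring whose ideals form a chain; zero divisors are allowed. It is *almost maximal* if every chain of cosets $u_\lambda+I_\lambda$ of ideals with $\bigcap I_\lambda\ne0$ has a common point. A ring is *arithmetical* if its localizations at maximal ideals are valuation rings. A ring has *bounded module type* if, for some $n$, every finitely generated module is a direct sum of modules generated by at most $n$ elements.

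### Known results

Gill [G] and Lafon [L] proved that a valuation ring is almost maximal if and only if its finitely generated modules are direct sums of cyclic modules. The rings with bound $n=1$ were classified by Brandal, Shores, Vámos, R. Wiegand and S. Wiegand; see [B]. Warfield [Wa] showed that rings of bounded module type are arithmetical.

Vámos conjectured that a local ring of bounded module type is an almost maximal valuation ring. After partial results in [Z], [V] and [C1], Couchot [C2] proved the conjecture. Indecomposable modules with any prescribed number of generators can be extracted from his arguments. He later determined the valuation rings whose finitely generated uniform modules need boundedly many generators [C3]. Non-local rings of bounded module type were studied by R. Wiegand [Wi] and by Midgarden and S. Wiegand [MW].

### Results

**Theorem A.** *For a commutative ring $R$ the following are equivalent.*

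1. *$R$ has bounded module type.*
2. *For some $n\ge2$, every module generated by $n$ elements is a direct summand of a direct sum of modules generated by fewer than $n$ elements.*
3. *Every finitely generated module is a direct summand of a direct sum of cyclic modules.*
4. *Every finitely generated module is a finite direct sum of 2-generated modules, each invertible over some factor ring of $R$.*
5. *The following three conditions hold:*
   - (a) *$R_{\mathfrak m}$ is an almost maximal valuation ring for every maximal ideal $\mathfrak m$;*
   - (b) *every ideal has only finitely many minimal primes;*
   - (c) *if a prime $\mathfrak p$ lies in two distinct maximal ideals $\mathfrak m,\mathfrak m'$, then $\mathfrak pR_{\mathfrak m}=0$ or $\mathfrak pR_{\mathfrak m'}=0$.*

Thus the domains of bounded module type are exactly the h-local, locally almost maximal Prüfer domains. Non-principal Dedekind domains show that the bound 2 is sharp.

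Let $\mathfrak p$ be a prime with residue field $k$. Call $R$ **wild at $\mathfrak p$** if there are an integer $c\geq 1$, an $R$-module $M_X$ for each finite-dimensional module $X$ over the free algebra $k\langle x,y\rangle$, and $R$-linear maps
$$F:\operatorname{Hom}_R(M_X,M_Y)\to\operatorname{Hom}_{k\langle x,y\rangle}(X,Y)$$
preserving composition and identities, such that:

- (W1) $M_X$ is generated by $c\dim X$ elements, and $\dim_k(M_X\otimes k)=c\dim X$.
- (W2) Every $f:X\to Y$ equals $s^{-1}F(\varphi)$ for some $\varphi$ and some $s\notin\mathfrak p$. In particular, $F$ is surjective if $\mathfrak p$ is maximal.
- (W3) $F(\varphi)$ is an isomorphism if and only if $\varphi_{\mathfrak p}$ is.

**Theorem B.** *An arithmetical ring either has bounded module type or is wild at some prime, with $c\le12$, and not both. If (a) or (c) fails, it is wild at a maximal ideal.*

**Corollary C.** *Let $R$ be a valuation ring with residue field $k$ that is not almost maximal.*

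1. *Some full subcategory of finitely generated $R$-modules admits a full, dense, isomorphism-reflecting functor to the finite-dimensional $k\langle x,y\rangle$-modules.*
2. *Every finite-dimensional $k$-algebra is isomorphic to $\operatorname{End}_R(M)/\mathfrak a$, with $M$ finitely generated and $\mathfrak a$ inside the Jacobson radical.*
3. *For every $n\ge1$, some module needing exactly $n$ generators has a local endomorphism ring.*

So arithmetical rings have no intermediate "tame" case, unlike Noetherian rings [KL].

**What is new.** To my knowledge, Theorem B and Corollary C are new already for valuation domains. I also know of no earlier statement of the full classification in Theorem A, with its universal bound 2 and the criteria (2) and (3). I have not been able to consult [Wi] and [MW]. As I recall, they prove finiteness of the set of minimal primes and further restrictions on the spectrum. I therefore claim no priority for the necessity of (b) and (c) under hypothesis (1).

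Apart from textbook facts, the proofs use only the Gill–Lafon theorem. In particular they do not use Couchot's theorem.

## 2. Tight modules and seeds

Let $Z$ denote the square matrix with 1 on the superdiagonal and 0 elsewhere. Every homomorphism $R^n/N\to R^{n'}/N'$ is induced by a matrix carrying $N$ into $N'$.

In a valuation ring $(R,\mathfrak m)$, if $xz\ne0$ then $\operatorname{Ann}x\subseteq z\mathfrak m$. This gives the cancellation rules
$$xy\in xzR\Rightarrow y\in zR,\qquad xy\in xz\mathfrak m\Rightarrow y\in z\mathfrak m\qquad(xz\neq0).\tag{2.1}$$

Now let $\mathfrak m$ be a maximal ideal of any ring $R$, and let $k=R/\mathfrak m$. A module $M$ is **$n$-tight at $\mathfrak m$** if it is generated by $n$ elements, $\dim_kM/\mathfrak mM=n$, and every endomorphism of $M$ acts on $M/\mathfrak mM$ as a scalar plus a nilpotent map.

A **seed at $\mathfrak m$** is a module $M$ generated by $c\le 12$ elements, together with an element $a\in\mathfrak m$, such that:

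- $a\mathfrak mM=0$ and $\dim_k aM=3$;
- $M/aM$ is $c$-tight at $\mathfrak m$;
- if $\pi:M/aM\to aM$ is multiplication by $a$, then every endomorphism $\varphi$ of $M/aM$ satisfies $\pi\varphi=\chi(\varphi)\pi$ for some $\chi(\varphi)\in k$.

It suffices to construct tight modules and seeds over a localization $\Sigma^{-1}R$ with $\Sigma\cap\mathfrak m=\emptyset$. Indeed, the $R$-submodule spanned by the given generators has the same properties, because endomorphisms localize and localization does not change modules killed by $\mathfrak m$.

**Lemma 2.1.** *An $n$-tight module $M$ is not a summand of a direct sum of modules generated by fewer than $n$ elements.*

*Proof.* Every element of the image of $\operatorname{End}M$ in $\operatorname{End}_k(M/\mathfrak mM)$ is invertible or nilpotent, so this image is a local ring. If $M$ is a summand of $\bigoplus M_j$, then $1_M$ is a finite sum of maps $M\to M_j\to M$. One of them is invertible modulo $\mathfrak m$, and then $\dim M_j/\mathfrak mM_j\ge n$. ∎

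**Lemma 2.2.** *If there is a seed at $\mathfrak m$, then $R$ is wild at $\mathfrak m$.*

*Proof.* Identify $aM$ with $k^3$. If $X=k^d$ with $x,y$ acting by $A_1,A_2$, put
$$W_X=\{(v,A_1v,A_2v):v\in k^d\}\subseteq(k^d)^3=(aM)^d,\qquad M_X=M^d/W_X.$$
Then $M_X/aM_X=(M/aM)^d$, and (W1) holds.

A map $\varphi:M_X\to M_Y$ induces a matrix over $\operatorname{End}(M/aM)$. Apply the $R$-algebra homomorphism $\chi$ to its entries to obtain a matrix $F(\varphi)$ over $k$. Since $\varphi(aw)=a\varphi(w)$, the restriction of $\varphi$ to $aM_X=(k^d)^3/W_X$ is induced by $F(\varphi)^{\oplus3}$. Hence $F(\varphi)^{\oplus3}W_X\subseteq W_Y$, which says that $F(\varphi)$ is a homomorphism $X\to Y$.

Conversely, any matrix over $R$ lifting a homomorphism $f:X\to Y$ maps $W_X$ into $W_Y$. It therefore defines a map $\varphi$ with $F(\varphi)=f$. This proves (W2).

By tightness, the image of $\ker\chi$ in $\operatorname{End}_k(M/\mathfrak mM)$ consists of nilpotent maps. It is a nil ideal of a finite-dimensional algebra, so it is nilpotent. Therefore an endomorphism $\theta$ of $M_X$ with $F(\theta)=1$ is invertible modulo $\mathfrak m$. Then $\theta_{\mathfrak m}$ is a surjective endomorphism of a finitely generated module, hence bijective.

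If $F(\varphi)$ is invertible, choose $\psi$ with $F(\psi)=F(\varphi)^{-1}$. Applying the last paragraph to $\psi\varphi$ and $\varphi\psi$ shows that $\varphi_{\mathfrak m}$ is invertible. Conversely, if $\varphi_{\mathfrak m}$ is invertible, then $\dim X=\dim Y$ and $F(\varphi)$ is onto. This proves (W3). ∎

## 3. Incomplete factor domains

Let $D$ be a domain that is not a field. Then $D$ embeds in $\widehat D=\varprojlim_{s\ne0}D/sD$, and we call $D$ *complete* if $D=\widehat D$.

**Proposition 3.1.** *Let $R$ be arithmetical, and let $\mathfrak q$ be a non-maximal prime contained in every maximal ideal. Suppose that some $a\in\mathfrak q$ is nonzero in every localization at a maximal ideal, and that $D=R/\mathfrak q$ is not complete. Then at every maximal ideal $\mathfrak m$ there are a seed and $n$-tight modules for all $n\geq2$.*

For local $R$, the modules of Step 3 are essentially those of Zanardo and Couchot [C1, Proposition 4]. Step 4 is in the spirit of the wildness of submodule categories [RS].

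*Proof.* **Step 1: an endomorphism.** Put $R'=R/aR$. For $s\notin\mathfrak q$ we have $\mathfrak q\subseteq sR$, as one checks locally. Write $a=sa_s$. By (2.1), applied locally, $(aR:s)=a_sR$ and $(aR:a_s)=sR$. Hence
$$J_s=\{x\in R':sx=0\}$$
is generated by the class $x_s$ of $a_s$, and $J_s\cong D/sD$. Also $s'J_{ss'}=J_s$. So $J=\bigcup_sJ_s\subseteq\mathfrak qR'$ is a faithful divisible $D$-module.

An element of $\widehat D\setminus D$ acts on $J$ as an endomorphism $u_0\notin D$. The elements $1,u_0$ are linearly independent over $D$. Indeed, suppose $\beta u_0=\alpha$ with $\beta\ne0$. Then $\alpha$ kills $J_\beta$, so $\alpha\in\beta D$, and divisibility gives $u_0=\alpha/\beta\in D$.

For each nonzero $s\in D$ there is $u\in\operatorname{End}_DJ$ such that
$$uJ_s=0,\qquad\text{and}\qquad \alpha+\beta u+\gamma u^2=0\ \ (\alpha,\beta,\gamma\in D)\ \Rightarrow\ \alpha,\beta\in sD.\tag{3.1}$$
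If $1,u_0,u_0^2$ are independent, take $u=su_0$. Otherwise $ru_0^2=pu_0+p'$ with $r\ne0$, and we take $u=rsu_0$. Then $u^2=sp\,u+rs^2p'$, and (3.1) follows from the independence of $1,u$.

**Step 2: a family of modules.** Fix $s$ and $u$ as in (3.1), an $h\times l$ matrix $C$ over $D$, and a submodule $H$ with $sD^h\subseteq H\subseteq D^h$. Put
$$N=\{(y,\ uCy+f):y\in J^l,\ f\in x_sH\}\subseteq R'^{\,l}\oplus R'^{\,h}.$$
Suppose a matrix over $R'$ preserves $N$, and let $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ be its reduction modulo $\mathfrak q$. We claim that
$$\gamma\equiv0,\quad\delta C\equiv C\alpha\pmod s,\qquad\delta H\subseteq H.\tag{3.2}$$
The matrix preserves $sN$, which is the graph of $uC$. Hence
$$\gamma+u(\delta C-C\alpha)-u^2C\beta C=0,$$
and (3.1) gives the two congruences. For $f\in x_sH$ we have $(\beta f,\delta f)\in N$ and $uC\beta f=0$. So $\delta f\in x_sH$, which gives $\delta H\subseteq H$.

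Fix $t\in\mathfrak m\setminus\mathfrak q$ for the rest of the proof.

**Step 3: tight modules.** Take
$$l=1,\quad h=n-1,\quad s=t^{2h},\quad C=(t,t^2,\dots,t^h)^T,\quad H=\bigoplus_{i=1}^ht^{2i}D.$$
By (3.2), $\delta_{ij}\in t^{2(i-j)}D$ for $i>j$, and $\sum_j\delta_{ij}t^j\equiv t^i\alpha\pmod s$. The terms with $j\ne i$ lie in $t^{i+1}D$, so $\delta_{ii}\equiv\alpha\pmod t$. Modulo $\mathfrak m$, the whole matrix is upper triangular with constant diagonal. Thus $R'^{\,n}/N$ is $n$-tight.

**Step 4: a seed.** Let $v_1,v_2,v_3$ be the standard basis of $D^3$, let $v_4$ be their sum, and let $V$ be the matrix with columns $v_1,\dots,v_4$. Put $C_1=\operatorname{diag}(t,t^2,t^3,t^4)$ and $H_1=\bigoplus_{i=1}^4t^{2i}D$. Take
$$l=4,\quad h=7,\quad s=t^{10},\quad C=\begin{pmatrix}C_1\\ t^5V\end{pmatrix},\quad H=H_1\oplus sD^3.$$
Write $\delta=\begin{pmatrix}\delta'&\delta''\\ \varepsilon&\eta\end{pmatrix}$, with $\eta$ of size $3\times 3$. From $\delta H\subseteq H$ we get $\delta'_{ij}\in t^{2(i-j)}D$ for $i>j$, and $\varepsilon e_j\in t^{10-2j}D^3$.

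The first four rows of $\delta C\equiv C\alpha$ give $t^j\delta'_{ij}\equiv t^i\alpha_{ij}\pmod{t^5}$. So, modulo $t$, the matrix $\alpha$ is diagonal and $\alpha_{jj}\equiv\delta'_{jj}$. The last three rows give
$$t^5\eta v_j\equiv t^5\sum_i\alpha_{ij}v_i\pmod{t^6},$$
so $\eta v_j\equiv\alpha_{jj}v_j\pmod t$ for $j=1,\dots,4$. Hence, modulo $\mathfrak m$, the matrix $\eta$ is a scalar $\chi$ and every $\alpha_{jj}$ equals $\chi$. The whole matrix is then upper triangular modulo $\mathfrak m$, with constant diagonal and with last three rows $(0\ \ \chi I_3)$.

Since $t\in\mathfrak m$, multiplication by $t^5$ defines a map $R'\to R/a\mathfrak m$. Using it, set
$$M=\frac{R'^{\,8}\oplus(R/a\mathfrak m)^3}{\{(y,\ uC_1y+f,\ t^5uVy):y\in J^4,\ f\in x_sH_1\}}.$$
A relation whose first eight coordinates vanish is zero. Therefore $aM\cong(aR/a\mathfrak m)^3\cong k^3$. Moreover $a\mathfrak mM=0$, $M/aM=R'^{\,11}/N$, and $\pi$ reads the last three coordinates modulo $\mathfrak m$. So $M$ is a seed. ∎

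**Corollary 3.2.** *If $R$ is arithmetical and (c) fails, then $R$ has a seed and $n$-tight modules for all $n\ge2$.*

*Proof.* Let $\mathfrak p,\mathfrak m,\mathfrak m'$ violate (c). Localize so that $\mathfrak m,\mathfrak m'$ are the only maximal ideals. The primes inside $\mathfrak m$ form a chain, so there is a largest prime $\mathfrak q\subseteq\mathfrak m\cap\mathfrak m'$. Choose $a_1,a_2\in\mathfrak p$ that are nonzero in $R_{\mathfrak m}$ and $R_{\mathfrak m'}$ respectively. One of $a_1,a_2,a_1+a_2$ is nonzero in both.

Let $s\neq0$ lie in the Jacobson radical of $D=R/\mathfrak q$. Such elements are cofinal in the inverse system defining $\widehat D$. The ring $D/sD$ has exactly two minimal primes, and they are comaximal. So it has a unique idempotent lying in $\mathfrak m'$ but not in $\mathfrak m$. These idempotents are compatible and define an idempotent of $\widehat D$ other than $0$ and $1$. Hence $D\ne\widehat D$, and Proposition 3.1 applies. ∎

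## 4. Valuation rings

**Proposition 4.1.** *A valuation ring $(R,\mathfrak m)$ that is not almost maximal has a seed and $n$-tight modules for all $n\ge2$.*

The proof occupies this section. We take a shortest chain of cosets without a common point and lift it to the unitriangular group. Minimality of the length plays the role that countability plays in [C2, Lemma 3].

### Step 1: a shortest bad chain

A *bad chain* is a decreasing family of cosets $(u_\lambda+I_\lambda)_{\lambda<\kappa}$, indexed by an ordinal, with no common point and with $I=\bigcap I_\lambda\neq0$. One exists, because every chain has a well-ordered cofinal subchain. Let $\kappa$ be the least length of a bad chain. It is a limit ordinal.

Delete repetitions, choose $r_\lambda\in I_\lambda\setminus I_{\lambda+1}$, and pass to the cosets $u_{\lambda+1}+r_\lambda R$. After renaming, the chain is $(u_\lambda+r_\lambda R)$ with $r_\lambda R$ strictly decreasing. No $r_\lambda$ lies in $I$, and every $r\notin I$ divides some $r_\lambda$.

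We may discard an initial segment, or subtract a constant from all the $u_\lambda$. We may also *rescale at $\lambda$*: for $\mu\ge\lambda$, write $r_\mu=r_\lambda r'_\mu$ and $u_\mu-u_\lambda=r_\lambda u'_\mu$. By (2.1), the cosets $u'_\mu+r'_\mu R$ strictly decrease and $\bigcap r'_\mu R=(I:r_\lambda)$. They form a bad chain, since a common point $x$ would give the common point $u_\lambda+r_\lambda x$ of the original chain. By minimality, all these operations preserve the length $\kappa$.

Suppose that $(I:r)=\mathfrak q$ is prime for some $r\notin I$. Write $r_\lambda=ry$ for a suitable $\lambda$. Then $y\notin\mathfrak q$, so $(I:r_\lambda)=\mathfrak q$. Rescaling gives a bad chain whose ideals intersect in $\mathfrak q$. Thus $0\ne\mathfrak q\ne\mathfrak m$ and $R/\mathfrak q$ is not complete, so Proposition 3.1 finishes the proof.

From now on, assume that $(I:r)$ is not prime for any $r\notin I$. The operations above preserve this assumption. It implies:

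> $(*)$ For each $r\notin I$ and $e\ge1$ there is $\lambda$ such that $r_\lambda\in rz^eR$ for every $z$ with $r_\lambda z\notin I$.

Indeed, proper radical ideals of $R$ are prime. So we can successively choose $y_1,\dots,y_e$ with $ry_1\cdots y_j\notin I$ and $ry_1\cdots y_{j-1}y_j^2\in I$. Take $r_\lambda\in ry_1\cdots y_eR$. If $r_\lambda z\notin I$, then $z\notin y_jR$, and hence $y_j\in zR$, for every $j$. This proves $(*)$.

### Step 2: normalization

Fix $n\ge2$. We apply $(*)$ three times.

First take $r=1$ and $e=2n$, and rescale at the resulting index. Now $r_\mu^{2n}\ne0$ for all $\mu$.

Next take $r=1$ and $e=10$, and write $r_{\lambda+1}=r_\lambda t$ for the resulting $\lambda$. Then $t\in\mathfrak m$ and $t^{10}\notin I$. Put $\tau=t^9$.

Finally take $r=t^{10}$ and $e=1$. Discard the indices below the resulting $\lambda$, subtract $u_\lambda$, and renumber. With $\rho=r_0$ we obtain
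$$u_0=0,\qquad\rho\in\tau\mathfrak m,\qquad\rho^2\in\tau r_\mu R\ \text{ for all }\mu,\qquad a:=\rho^{2n}\ne0.\tag{4.1}$$
For the third assertion, write $r_\mu=\rho z$ and use $\rho\in t^{10}zR$.

### Step 3: lifting the chain

Let $G_\lambda$ be the group of upper unitriangular $n\times n$ matrices whose $(i,j)$ entry lies in $r_\lambda^{j-i}R$ for all $i<j$. These groups decrease with $\lambda$.

**Lemma 4.2.** *There are upper unitriangular matrices $g_\lambda$ $(\lambda<\kappa)$ such that $g_0=1$, all superdiagonal entries of $g_\lambda$ equal $u_\lambda$, and $g_\lambda\in g_\mu G_\mu$ for $\mu<\lambda$.*

*Proof.* Suppose that the $g_\mu$ with $\mu<\lambda$ have been chosen. The cosets $g_\mu G_\mu$ decrease. Let $U_d$ be the normal subgroup of unitriangular matrices whose entries with $0<j-i\le d$ vanish. Then $G_\mu U_d$ consists of the unitriangular matrices that satisfy the conditions defining $G_\mu$ for $j-i\le d$.

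We construct $g\in\bigcap_{\mu<\lambda}g_\mu G_\mu U_d$ by induction on $d$. For $d=1$, take $g=1+u_\lambda Z$.

Suppose $g$ works for $d-1$. Adding $x_i$ to its $(i,i+d)$ entry, for each $i$, adds $x_i$ to the same entry of $g_\mu^{-1}g$ and does not change the entries nearer the diagonal. So the vectors $x\in R^{n-d}$ for which the modified matrix lies in $g_\mu G_\mu U_d$ form a coset of $(r_\mu^dR)^{n-d}$. These cosets decrease with $\mu$, and every $r_\mu^dR$ contains $a\neq0$. Since $\lambda<\kappa$, minimality of $\kappa$ gives a common point in each coordinate.

Since $U_{n-1}=1$, the matrix obtained for $d=n-1$ serves as $g_\lambda$. ∎

### Step 4: tight modules

Put
$$\Delta_\lambda=\{x\in R^n:r_\lambda^{i-1}x_i\in aR\text{ for all }i\},\qquad N_\lambda=g_\lambda\Delta_\lambda,\qquad N=\bigcup_\lambda N_\lambda .$$
The $\Delta_\lambda$ increase, and $G_\lambda$ stabilizes $\Delta_\lambda$. So for $\mu\ge\lambda$ we have $N_\lambda=g_\mu\Delta_\lambda\subseteq N_\mu$, and $N$ is a submodule. By (2.1) and (4.1),
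$$aR^n\subseteq N\subseteq\rho^2R^n.$$

**Lemma 4.3.** *Let $\sigma\in\{1,\tau\}$. Let $\Phi$ be an $n\times n$ matrix such that $\sigma x\in N$ implies $\Phi x\in N$. Then $\Phi_{ij}\in\sigma\mathfrak m$ for $i<j$, and $\Phi_{ii}-\Phi_{i+1,i+1}\in\sigma\mathfrak m$ for $i<n$.*

*Proof.* Fix $\nu<\kappa$. Choose $\lambda$ by $(*)$ with $r=r_\nu$ and $e=n$; then $\lambda\ge\nu$. By (4.1) there are $b_j$ with $\sigma r_\lambda^{j-1}b_j=a$. By (2.1), for every $\mu\ge\lambda$,
$$\{x:\sigma x\in N_\lambda\}=g_\mu\Big(\bigoplus_j Rb_je_j\Big).$$
This module is finitely generated, so $\Phi$ maps it into $N_\mu$ for some $\mu\ge\lambda$. Put $\Psi=g_\mu^{-1}\Phi g_\mu$. Then $\Psi b_je_j\in\Delta_\mu$, that is,
$$r_\mu^{i-1}b_j\Psi_{ij}\in\sigma r_\lambda^{j-1}b_jR.$$
Write $r_\mu=r_\lambda z$ and let $i<j$. Cancelling $r_\lambda^{i-1}b_j$ and using the choice of $\lambda$, we get
$$z^{i-1}\Psi_{ij}\in\sigma r_\lambda R\subseteq\sigma r_\nu z^{i-1}R.$$
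Since $\sigma r_\lambda\ne0$, we may cancel again. Thus $\Psi_{ij}\in\sigma r_\nu R$ for $i<j$.

Because $g_\mu\in G_0$, we have $u_\mu\in\rho R$ and $g_\mu\equiv1+u_\mu Z\pmod{\rho^2}$. Hence
$$\Psi\equiv\Phi+u_\mu(\Phi Z-Z\Phi)\pmod{\rho^2}.$$
It follows that $\Phi_{ij}\in\rho R\subseteq\sigma\mathfrak m$ for $i<j$. Put $\delta=\Phi_{ii}-\Phi_{i+1,i+1}$. The $(i,i+1)$ entry, together with (4.1), gives
$$\Phi_{i,i+1}+u_\mu\delta\in\sigma r_\nu R.$$

Suppose $\delta\notin\sigma\mathfrak m$. Then $\sigma\in\delta R$, so $\Phi_{i,i+1}=-\delta x$ for some $x$, which we choose independently of $\nu$. Now $\delta(u_\mu-x)\in\delta r_\nu R$ and $\delta r_\nu\ne0$. Therefore $x\in u_\mu+r_\nu R=u_\nu+r_\nu R$. This holds for every $\nu$, which is impossible for a bad chain. ∎

Taking $\sigma=1$ shows that $R^n/N$ is $n$-tight.

### Step 5: a seed

Take $n=3$. View $R^{12}$ as the module of $3\times4$ matrices. Let $\mathbf N$ consist of the matrices whose columns lie in $N$. Let $L$ consist of the matrices whose three rows lie, respectively, in
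$$\{x\in R^4:x_1+x_2+x_3+x_4\in tR\},$$
$$t^2R\times t^3R\times t^4R\times t^5R,\qquad t^9R\times t^8R\times t^7R\times t^6R.$$
Then $L$ is a direct sum of 12 nonzero cyclic modules, and $\tau R^{12}\subseteq L$. Also $\tau^2\neq0$ and $\mathbf N\subseteq\tau^2\mathfrak mR^{12}\subseteq\tau\mathfrak mL$.

Let $\varphi$ be an endomorphism of $L/\mathbf N$. Choose $\Phi\in\operatorname{End}R^{12}$ with $\Phi x+\mathbf N=\varphi(\tau x+\mathbf N)$ for all $x$. Then $\tau x\in\mathbf N$ implies $\Phi x\in\mathbf N$. Moreover, if $x\in L$ and $y\in L$ represents $\varphi(x+\mathbf N)$, then
$$\Phi x-\tau y\in\mathbf N.\tag{4.2}$$
In particular $\Phi L\subseteq\tau L$.

Let $\Phi^{pq}$ be the $4\times4$ block of $\Phi$ that maps row $q$ to row $p$. Apply Lemma 4.3 with $\sigma=\tau$ to each of the 16 column-to-column components of $\Phi$. This gives
$$\Phi^{pq}\equiv0\ \ (p<q),\qquad\Phi^{11}\equiv\Phi^{22}\equiv\Phi^{33}\pmod{\tau\mathfrak m}.$$

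Suppose that $e$ is a standard basis vector with $t^we\in L$, where $w\le8$, and that some coordinate lies in $t^{w+1}R$ throughout $L$. Then that coordinate of $\Phi e$ lies in $\tau\mathfrak m$, by $\Phi L\subseteq\tau L$ and (2.1). Consequently, modulo $\tau\mathfrak m$:

- $\Phi^{pq}\equiv0$ for $p>q$;
- $\Phi^{22}$ is upper triangular;
- $\Phi^{33}$ is lower triangular.

The same cancellation puts the diagonal entries of $\Phi^{22}$ in $\tau R$. Hence $\Phi=\tau\Theta$, where $\Theta$ acts modulo $\mathfrak m$ by one matrix $\operatorname{diag}(c_1,\dots,c_4)$ on all three rows.

By (4.2) and (2.1), $\Theta x-y\in\tau\mathfrak mR^{12}\subseteq\mathfrak mL$. So $\Theta$ preserves $L$ and agrees with $\varphi$ on $L/\mathfrak mL$. Applying $\Theta$ to $e_i-e_j$ in the first row gives $c_i\equiv c_j\pmod{\mathfrak m}$. Thus $\Theta-c_1$ has all its entries in $\mathfrak m$. By the Cayley–Hamilton theorem, $(\Theta-c_1)^{12}L\subseteq\mathfrak mL$. So $L/\mathbf N$ is 12-tight.

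Next, $N/\mathfrak mN$ is one-dimensional with basis $ae_1$. Indeed, every $g_\lambda$ fixes $e_1$, and $\Delta_\lambda\subseteq Rae_1+\mathfrak m\Delta_{\lambda+1}$, while $ae_1\notin\mathfrak m\Delta_\lambda$. Therefore $\mathbf N/\mathfrak m\mathbf N\cong k^4$. For $x\in L$, the class of $ax$ in $k^4$ is the first row of $x$ modulo $\mathfrak m$. These classes fill the hyperplane $\sum x_i=0$.

Let $\mathbf N'\subseteq\mathbf N$ be the preimage of a line complementary to this hyperplane, and put $M=L/\mathbf N'$. Then $aM=\mathbf N/\mathbf N'\cong k^3$ and $M/aM=L/\mathbf N$. The map $\pi$ reads the first row modulo $\mathfrak m$, so $\pi\varphi=c_1\pi$. Thus $M$ is a seed, and Proposition 4.1 is proved. ∎

## 5. Infinitely many minimal primes

The use of a common boundary point of disjoint open sets goes back to Pierce [P]; see also [B] and [Wi]. The counting argument in Lemma 5.1 follows Hindman [H].

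Call a set of primes *discrete* if none of its members contains the intersection of the others.

**Lemma 5.1.** *Suppose that (b) fails. For every $l$ there is a discrete set of primes $\Omega_1\sqcup\dots\sqcup\Omega_l$ such that the ideals $I_j=\bigcap\Omega_j$ lie in one maximal ideal $\mathfrak m$.*

*Proof.* The minimal primes of an ideal form a Hausdorff space in the Zariski topology, and an infinite Hausdorff space has an infinite discrete subspace. So there is a discrete set of distinct primes $\mathfrak p_i$, $i\in\mathbb N$. For $A\subseteq\mathbb N$ put
$$I^*(A)=\{r:r\in\mathfrak p_i\text{ for all but finitely many }i\in A\}.$$
For infinite $B\subseteq\mathbb N$, let $w(B)\ge1$ be the supremum of the numbers $h$ for which $B$ has pairwise disjoint subsets $A_1,\dots,A_h$ with $\sum I^*(A_j)\ne R$. If $w(\mathbb N)\ge l$, take $\Omega_j=\{\mathfrak p_i:i\in A_j\}$.

Otherwise choose an infinite $B$ with $w=w(B)$ minimal. Then $w(C)=w$ for every infinite $C\subseteq B$. Let $(C_\alpha)_{\alpha<\mathfrak c}$ be infinite subsets of $B$ with pairwise finite intersections, where $\mathfrak c=2^{\aleph_0}$.

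For each $\alpha$, choose disjoint $A_1,\dots,A_w\subseteq C_\alpha$ and a maximal ideal $\mathfrak m_\alpha\supseteq\sum I^*(A_j)$. Then $I^*(C_\alpha)\subseteq\mathfrak m_\alpha$. Since $w(B)=w$, there is $a_\alpha\in I^*(B\setminus C_\alpha)\setminus\mathfrak m_\alpha$.

The sets $\{i\in C_\alpha:r\notin\mathfrak p_i\}$, for $r\notin\mathfrak m_\alpha$, are infinite and closed under finite intersections. So they lie in a free ultrafilter $\mathcal U_\alpha$. The prime
$$\mathfrak q_\alpha=\{r:\{i:r\in\mathfrak p_i\}\in\mathcal U_\alpha\}$$
satisfies $I^*(C_\alpha)\subseteq\mathfrak q_\alpha\subseteq\mathfrak m_\alpha$. Hence $a_\alpha\notin\mathfrak q_\alpha$, while $a_\alpha\in I^*(C_\beta)\subseteq\mathfrak q_\beta$ for $\beta\ne\alpha$. So the $\mathfrak q_\alpha$ form a discrete set of size $\mathfrak c$.

The set $S(r)=\{\mathfrak q_\alpha:r\notin\mathfrak q_\alpha\}$ depends only on $\{i:r\in\mathfrak p_i\}$, so there are at most $\mathfrak c$ such sets. List those of size $\mathfrak c$ in order type at most $\mathfrak c$. By transfinite recursion, pick $l$ previously unused points from each, and put one into each $\Omega_j$. Then every $I_j$ lies in the proper ideal $\{r:|S(r)|<\mathfrak c\}$. ∎

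**Proposition 5.2.** *If (b) fails, there are $n$-tight modules for all $n\ge2$. If moreover $R$ is arithmetical, then $R$ is wild at some prime, with $c\le3$.*

*Proof.* Use Lemma 5.1 and put $K_j=\bigcap_{i\ne j}I_i$. For submodules $W_i\subseteq R^n$ and $W_i'\subseteq R^{n'}$, and for $a\in R$, let
$$N=\sum_iK_iW_i+aR^n,\qquad N'=\sum_iK_iW'_i+aR^{n'}.$$

> $(**)$ If $a\in I_j$, and $\Phi,E$ are matrices with $\Phi N\subseteq N'$ and $EW'_j=0$, then $E\Phi W_j\equiv0\pmod{I_j}$.

Indeed, $K_jE\Phi W_j\subseteq EN'$ vanishes modulo each $\mathfrak q\in\Omega_j$, and $K_j\not\subseteq\mathfrak q$ by discreteness.

For the tight modules, take $l=n+1$, $a=0$ and $W_j=W_j'=Rv_j$. Here $v_1,\dots,v_n$ is the standard basis and $v_{n+1}$ is its sum. Apply $(**)$ with $Ex=v_j\wedge x$. Modulo $\mathfrak m$, every $v_j$ is an eigenvector of any matrix preserving $N$, so that matrix is scalar. As $N\subseteq\mathfrak mR^n$, the module $R^n/N$ is $n$-tight.

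Now let $R$ be arithmetical and take $l=8$. Each $I_jR_{\mathfrak m}$ is a proper radical ideal of a valuation ring. So it equals $\mathfrak p_jR_{\mathfrak m}$ for a prime $\mathfrak p_j\subseteq\mathfrak m$. Number these so that $\mathfrak p_1\subseteq\dots\subseteq\mathfrak p_8$.

*Case 1: $\mathfrak p_1\ne\mathfrak p_5$.* Choose $a\in(I_5\cap\dots\cap I_8)\setminus\mathfrak p_1$. With $n=3$, put
$$M=R^3\Big/\Big(\sum_{j=1}^4K_{j+4}v_j+a\mathfrak mR^3\Big).$$
Since $K_{j+4}R_{\mathfrak m}\subseteq\mathfrak p_1R_{\mathfrak m}\subseteq a\mathfrak mR_{\mathfrak m}$, we have $M_{\mathfrak m}=(R_{\mathfrak m}/a\mathfrak mR_{\mathfrak m})^3$. Hence $aM\cong k^3$. By $(**)$, endomorphisms of $M/aM$ are scalar modulo $\mathfrak m$. So $M$ is a seed, and Lemma 2.2 applies.

*Case 2: $\mathfrak p_1=\mathfrak p_5=\mathfrak p$.* Keep only $\Omega_1,\dots,\Omega_5$, redefine the $K_j$ accordingly, and replace $R$ by $R/(I_1\cap\dots\cap I_5)$. Then $R_{\mathfrak p}$ is the residue field $k$ of $\mathfrak p$, and all $I_j$ and $K_j$ lie in $\mathfrak p$.

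For $X=(k^d;A_1,A_2)$, choose finitely generated submodules $W_1,\dots,W_5\subseteq R^{2d}$ that localize to the five subspaces
$$\{(v,0)\},\quad\{(0,v)\},\quad\{(v,v)\},\quad\{(v,A_1v)\},\quad\{(v,A_2v)\}.$$
Put $M_X=R^{2d}/\sum K_jW_j$. Then $(M_X)_{\mathfrak p}=k^{2d}$, which gives (W1).

Let $W'_j$ be the submodules chosen for $Y$. By clearing denominators, we find matrices $E_j$ over $R$ with $E_jW_j'=0$ whose kernels over $k$ are $(W'_j)_{\mathfrak p}$. By $(**)$, for every $\varphi:M_X\to M_Y$ the map $\varphi_{\mathfrak p}$ respects the five subspaces. So $\varphi_{\mathfrak p}=f\oplus f$ with $f\in\operatorname{Hom}(X,Y)$. Set $F(\varphi)=f$; then (W3) is clear.

Conversely, let $f:X\to Y$ be given. As the $W_j$ are finitely generated, some multiple $s(f\oplus f)$ with $s\notin\mathfrak p$ lifts to a matrix over $R$ carrying each $W_j$ into $W'_j$. This gives (W2). ∎

## 6. Proofs of the main results

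### Proof of Theorem A

Clearly (4) implies (1). It also implies (3), since a 2-generated invertible $R/I$-module is a summand of $(R/I)^2$. Each of (1) and (3) implies (2).

**(2) ⇒ (5).** By Lemma 2.1, there is an $n\ge2$ for which no $n$-tight module exists.

Suppose that some $R_{\mathfrak m}$ is not a valuation ring. We use Warfield's construction [Wa] over $R_{\mathfrak m}$. Choose elements $a,b$ neither of which divides the other, and let $I=(a,b)$. Then $a,b$ form a basis of $I/\mathfrak mI$. So a matrix preserving
$$N=(a+bZ)R_{\mathfrak m}^n+\mathfrak mIR_{\mathfrak m}^n$$
commutes with $Z$ modulo $\mathfrak m$. Hence $R_{\mathfrak m}^n/N$ is $n$-tight, a contradiction.

Thus $R$ is arithmetical. Now Proposition 4.1 gives (a), Proposition 5.2 gives (b), and Corollary 3.2 gives (c).

**(5) ⇒ (4).** Conditions (a), (b) and (c) pass to factor rings. By (a), distinct minimal primes are comaximal. So, by (b), $R$ and each of its factor rings is a finite product of rings with a single minimal prime. We may therefore assume that $R$ has a single minimal prime $\mathfrak p$.

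By (c), every other prime lies in only one maximal ideal. So if $I\not\subseteq\mathfrak p$, then $R/I$ is a finite product of almost maximal valuation rings. With the Gill–Lafon theorem, this gives:

> $(\dagger)$ A finitely generated module $M$ with $M_{\mathfrak p}=0$ is a direct sum of cyclic modules. If it is locally cyclic, then it is cyclic.

We prove (4) for a finitely generated $M$ by induction on $d=\dim M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$, for all such rings at once. The case $d=0$ is $(\dagger)$. If $d>0$, then $\operatorname{Ann}M\subseteq\mathfrak p$. Passing to $R/\operatorname{Ann}M$, we may assume that $M$ is faithful.

By (c), there is a maximal ideal $\mathfrak m$ such that $\mathfrak pR_{\mathfrak m'}=0$ for all maximal $\mathfrak m'\ne\mathfrak m$. The kernel of $R\to R_{\mathfrak m}$ lies in $\mathfrak p$, so it vanishes at every maximal ideal. Thus $R\subseteq R_{\mathfrak m}$.

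The faithful $R_{\mathfrak m}$-module $M_{\mathfrak m}$ is a finite direct sum of cyclic modules. Their annihilators form a chain, so one summand is free. Let $L$ be the image of $M$ under the resulting projection $M_{\mathfrak m}\to R_{\mathfrak m}$. Then $L$ is finitely generated and faithful. Clearing denominators shows that it is isomorphic to an ideal of $R$.

By (a), each localization of $L$ is cyclic and faithful, hence free of rank one. A finitely generated module that is locally free of constant rank is projective. So $L$ is invertible and $M\cong L\oplus M'$. The induction hypothesis applies to $M'$.

Finally, choose $x\in L$ generating $L_{\mathfrak p}$. By $(\dagger)$, $L/Rx$ is cyclic. So $L$ is 2-generated. ∎

### Proof of Theorem B

If $R$ does not have bounded module type, then (a), (b) or (c) fails. If (a) or (c) fails, Proposition 4.1 or Corollary 3.2 gives a seed, and Lemma 2.2 gives wildness at a maximal ideal. If (b) fails, apply Proposition 5.2.

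Conversely, suppose that $R$ is wild at $\mathfrak p$, and let $X$ be indecomposable of dimension $d$. In any direct decomposition of $M_X$, some projection $e$ satisfies $F(e)=1$. By (W3) and (W1), the corresponding summand needs $cd$ generators. Since $d$ is arbitrary, $R$ does not have bounded module type. ∎

### Proof of Corollary C

Part (1) is wildness at the maximal ideal.

For part (2), recall that every finite-dimensional $k$-algebra $B$ is $\operatorname{End}X$ for some $X$. Explicitly, let $b_1,\dots,b_r$ be the right multiplications by a set of generators of $B$. On $X=B^{r+1}$, let $x$ act as the block shift $Z$. Let $y$ have first block column $(b_1,\dots,b_r,1)^T$ and zeros elsewhere. A map commuting with $x$ is block upper triangular Toeplitz. Commuting with $y$ then forces it to be block scalar, with its block commuting with all the $b_i$. So $\operatorname{End}X\cong B$. The map $F:\operatorname{End}M_X\to B$ is onto by (W2), and its kernel lies in the Jacobson radical by (W3).

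For part (3), take $R$ itself if $n=1$, and an $n$-tight module from Proposition 4.1 otherwise. For any endomorphism $\varphi$, either $\varphi$ or $1-\varphi$ is invertible modulo $\mathfrak m$. That map is surjective by Nakayama's lemma, hence bijective. ∎
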